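\documentclass[10pt, a4paper, reqno, oneside]{amsart}

\usepackage{amsmath, amsfonts, amsthm, amssymb, mathtools}
\usepackage{fullpage}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{proposition}[theo]{Proposition}
\newtheorem{thmint}{Theorem}
\renewcommand{\thethmint}{\Alph{thmint}}
\newtheorem{propint}[thmint]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}

\numberwithin{equation}{section}

\newcommand{\G}{\mathsf{G}}
\newcommand{\Hh}{\mathsf{H}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{scal}
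\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\title[]{A convexity proof of toral symmetry \\ for collapsed ancient homogeneous Ricci flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Krishnan, Pediconi and Sbiti proved that a collapsed ancient homogeneous Ricci flow on a compact manifold is invariant under its collapsing torus, provided that this torus is unique and the flow is diagonal with respect to an NR-decomposition. We give a short and elementary proof, which consists of differentiating the scalar curvature twice along a segment in logarithmic coordinates. It needs no curvature estimates, and only one of the two conditions defining an NR-decomposition. By a separate argument, we also show that the uniqueness hypothesis is always satisfied by diagonal flows.
\end{abstract}

\maketitle

\section{Introduction}

A Ricci flow is {\it ancient} if it exists on a time interval that is unbounded from below. Such flows model singularities, and they are often forced to have symmetries that were not imposed on them, as in the classification results \cite{DHS12, BDS21}. This paper is about the homogeneous instance of this phenomenon. \smallskip

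Throughout, $M = \G/\Hh$ is a homogeneous space with $\G$ and $\Hh$ compact and connected, and $g(t)$, $t \in (-\infty,0)$, is a $\G$-invariant Ricci flow on it. The group $N_{\G}(\Hh)/\Hh$ acts on $M$ from the right, in general not by isometries. A non-collapsed solution emanates from an Einstein metric on $M$ \cite{BLS19}. Collapsed solutions live on torus bundles \cite{BWZ04, BLS19}, and a general construction of them is given in \cite{PedSb22}. Along a sequence of times $t^{(n)} \to -\infty$, the directions in which $\frac1{|t|}g(t)$ shrinks to zero subconverge to the Lie algebra of a connected abelian subgroup $\T \subset N_{\G}(\Hh)/\Hh$, called a {\it collapsing torus} \cite{Ped19, KPS26}. One says that it is {\it unique} if all sequences give the same subgroup.

It is natural to ask whether $\T$ acts by isometries. This was checked on homogeneous spheres in \cite{CaoSC09, Sb22}. The main theorem of Krishnan, Pediconi and Sbiti \cite[Theorem B]{KPS26} gives a positive answer when $\T$ is unique and $g(-1)$ is diagonal with respect to an {\it NR-decomposition} of the isotropy representation. Such a decomposition is subject to two conditions. It is {\it stably Ricci-diagonal}, meaning that all diagonal metrics have diagonal Ricci tensor, and it is {\it normalizer-adapted}, which restricts how the trivial summands act on the other ones. We prove this theorem using the first condition alone.

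\begin{thmint}[c.f.\ {\cite[Theorem B]{KPS26}}] \label{thm:main}
Suppose that a collapsed ancient homogeneous Ricci flow $g(t)$ on $M = \G/\Hh$ has a unique collapsing torus $\T$, and that $g(-1)$ is diagonal with respect to a stably Ricci-diagonal decomposition, for example an NR-decomposition. Then the right action of $\T$ is isometric for every $g(t)$.
\end{thmint}

As far as we know, the only earlier proof is the one in \cite{KPS26}; the later paper \cite{KP26} studies blow-down limits rather than symmetries of the flow itself. That proof derives relations among the structure constants from the Jacobi identity, uses them to expand differences of Ricci eigenvalues, and estimates the resulting terms at an index where the failure of symmetry is largest. It also relies on the Type I estimate of \cite{BLS19} and on the analysis of collapse with bounded curvature in \cite{Ped19}, in order to show that the right action is asymptotically isometric.

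We keep from \cite{KPS26} the plan of showing that a measure of asymmetry would have to grow backward in time, but we need none of these steps. In the logarithms $u_i$ of the eigenvalues of the metric, the Ricci flow is a Euclidean gradient flow of the scalar curvature, and the symmetric metrics form a linear subspace $E$. Our measure of asymmetry is the distance from $u$ to $E$, and its evolution is governed by the Hessian of the scalar curvature. Every term of the scalar curvature that contains a structure constant is concave in $u$, so we may discard as many of these terms as we wish. We keep only those with a collapsing eigenvalue in the denominator. They force the distance, unless it is zero, to grow at least like $|t|$ as $t \to -\infty$. This is impossible, because non-negativity of the scalar curvature gives $|u| = O(\sqrt{|t|})$.

The convexity that we exploit is classical. It is that of the norm of a vector, here the Lie bracket, along a one-parameter group of symmetric transformations \cite{KN79}, and Heber used it in his study of Einstein solvmanifolds \cite{Heb98}. \smallskip

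The next result complements Theorem \ref{thm:main} and is not used in its proof. For NR-decompositions with $N_{\G}(\Hh)/\Hh$ of rank one, it is \cite[Proposition C]{KPS26}.

\begin{propint} \label{prop:unique}
If a collapsed ancient homogeneous Ricci flow on $M = \G/\Hh$ is diagonal at all times with respect to a fixed decomposition, then its collapsing torus is unique. In particular, the uniqueness hypothesis can be omitted from Theorem \ref{thm:main}.
\end{propint}

In Section \ref{sect:prel} we write the flow in logarithmic coordinates and bound its growth. In Section \ref{sect:tori} we express the uniqueness hypothesis in terms of eigenvalues. Theorem \ref{thm:main} is proved in Section \ref{sect:mainproof}, and Proposition \ref{prop:unique} in Appendix \ref{sect:appendix}.

\section{Preliminaries} \label{sect:prel}

\subsection{Compact homogeneous spaces} \hfill \par

Let $\fh \subset \fg$ be the Lie algebras of $\Hh \subset \G$, let $Q$ be an $\Ad(\G)$-invariant inner product on $\fg$, and let $\fm$ be the $Q$-orthogonal complement of $\fh$, so that $m \coloneqq \dim \fm = \dim M$. We regard $\G$-invariant tensor fields on $M$ as $\Ad(\Hh)$-invariant tensors on $\fm$. The Lie algebra of $N_{\G}(\Hh)/\Hh$ is identified with
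$$
\fm_0 \coloneqq \{V \in \fm : [\fh,V] = 0\} \, .
$$
For $V \in \fm_0$, pulling back by the right translation $a\Hh \mapsto a\exp(V)\Hh$ corresponds to pulling back by the $Q$-orthogonal map $\Ad(\exp(-V))|_{\fm}$. Thus, an invariant tensor $Q(A\,\cdot\,,\cdot)$ is preserved by the right action of $\exp(\bR V)$ if and only if $A$ commutes with $\ad(V)|_{\fm}$.

By a {\it decomposition} we mean a $Q$-orthogonal splitting $\fm = \fm_1 + \dots + \fm_{\ell}$ into irreducible $\Ad(\Hh)$-modules. Given one, we set $d_i \coloneqq \dim \fm_i$, we let $b_i \geq 0$ be the number such that the Killing form of $\fg$ equals $-b_iQ$ on $\fm_i$, and we put
$$
[ijk] \coloneqq \sum Q([e_{\alpha},e_{\beta}],e_{\gamma})^2 \, ,
$$
where $e_{\alpha}$, $e_{\beta}$, $e_{\gamma}$ run over $Q$-orthonormal bases of $\fm_i$, $\fm_j$, $\fm_k$, respectively. These structure constants are non-negative and symmetric in $i,j,k$.

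We parametrize the {\it diagonal} metrics by $u \in \bR^{\ell}$, setting
$$
g_u \coloneqq x_1\,Q|_{\fm_1} + \dots + x_{\ell}\,Q|_{\fm_{\ell}} \, , \qquad x_i = e^{u_i} \, ,
$$
and we give $\bR^{\ell}$ the inner product $\langle u,v\rangle \coloneqq \sum_i d_iu_iv_i$. Norms, gradients and orthogonal projections in $\bR^{\ell}$ always refer to it. The standard formula for the scalar curvature \cite[Section 1]{WZ86} reads
\begin{equation} \label{eq:scal}
R(u) \coloneqq \scal(g_u) = \frac12\sum_i d_ib_i\,e^{-u_i} - \frac14\sum_{i,j,k}[ijk]\,e^{u_i-u_j-u_k} \, .
\end{equation}

\subsection{Diagonal ancient solutions to the Ricci flow} \hfill \par

\begin{definition}[\cite{Pay10, K21}]
A decomposition is {\it stably Ricci-diagonal} if, for every $u \in \bR^{\ell}$, there are numbers $r_i = r_i(u)$ such that $\Ric(g_u) = \sum_i r_ix_i\,Q|_{\fm_i}$.
\end{definition}

Fix such a decomposition until the end of Section \ref{sect:mainproof}. The derivative of the scalar curvature at an invariant metric $g$, in an invariant direction $h$, is $-g(\Ric(g),h)$. This is the first variation formula \cite[Theorem 1.174]{Bes08}, whose divergence terms are constant on the compact manifold $M$ and therefore vanish. Hence
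$$
\nabla R = -(r_1,\dots,r_{\ell}) \, .
$$
The homogeneous Ricci flow is an ODE whose vector field is tangent to the closed submanifold of diagonal metrics. So a solution that is diagonal at one time is of the form $g(t) = g_{u(t)}$ at all times, and the equations $x_i' = -2r_ix_i$ become
\begin{equation} \label{eq:flow}
u' = 2\,\nabla R(u) \, .
\end{equation}

\begin{lemma} \label{lem:growth}
Every ancient solution of \eqref{eq:flow} satisfies $|u(t)|^2 = O(|t|)$ as $t \to -\infty$.
\end{lemma}

\begin{proof}
The function $\rho(t) \coloneqq R(u(t)) = \sum_i d_ir_i$ satisfies
$$
\rho' = \tfrac12|u'|^2 = 2\sum_i d_ir_i^2 \geq \tfrac2m\,\rho^2 \, .
$$
As is well known, this implies $\rho \geq 0$, since a negative value would drive $\rho$ to $-\infty$ in finite backward time. By the Cauchy--Schwarz inequality, for $t \leq -1$ we obtain
\[
|u(t)-u(-1)|^2 \leq |t|\int_t^{-1}|u'|^2 = 2|t|\big(\rho(-1)-\rho(t)\big) \leq 2\rho(-1)\,|t| \, . \qedhere
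\]
\end{proof}

\section{Collapsing tori of diagonal ancient solutions} \label{sect:tori}

Let $g(t)$ be a collapsed ancient solution. By compactness, every sequence of times tending to $-\infty$ has a subsequence $\xi$ along which the eigenvalues of $\frac1{|t|}g(t)$ with respect to $Q$ converge in $[0,+\infty]$, and the span of the eigenvectors whose eigenvalues tend to $0$ converges to a subspace $\ft_{\xi} \subset \fm$. The collapsing tori of $g(t)$ are, by definition, the connected subgroups with Lie algebras $\ft_{\xi}$ \cite[Definition 3.2]{KPS26}; they need not be closed. The hypothesis that $g(t)$ has a unique collapsing torus $\T$ thus says:
\begin{equation} \tag{U} \label{eq:U}
\text{all the subspaces $\ft_{\xi}$ are equal to one abelian subalgebra $\ft = \mathrm{Lie}(\T)$ of $\fm_0$.}
\end{equation}
We will use nothing else about the collapse.

\begin{lemma} \label{lem:split}
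If $g(t)$ is diagonal and satisfies \eqref{eq:U}, then, after reordering the modules, $\ft = \fm_1 + \dots + \fm_s$ for some $s$, and there is $\delta > 0$ such that
\begin{equation} \label{eq:split}
\lim_{t \to -\infty}\frac{x_p(t)}{|t|} = 0 \quad \text{for $p \leq s$} \, , \qquad x_i(t) \geq \delta|t| \quad \text{for $i > s$ and $t \leq -1$} \, .
\end{equation}
\end{lemma}

\begin{proof}
Any sequence of times tending to $-\infty$ has a subsequence $\xi$ along which every $x_i(t)/|t|$ converges in $[0,+\infty]$, and then $\ft = \ft_{\xi}$ is the sum of the modules $\fm_i$ for which the limit is $0$. So $0$ is the only limit point of $x_i(t)/|t|$ at $-\infty$ if $\fm_i \subset \ft$, and it is not a limit point otherwise.
\end{proof}

\section{Existence of toral symmetries} \label{sect:mainproof}

\subsection{The distance from the symmetric metrics} \label{subsect:distance} \hfill \par

Assume that $\ft = \fm_1 + \dots + \fm_s$ is an abelian subalgebra of $\fm_0$, with $s < \ell$, and fix $p \leq s$. Consider the graph on $\{1,\dots,\ell\}$ in which $i$ and $j$ are joined when $[pij] > 0$, and let $E \subset \bR^{\ell}$ be the subspace of vectors that are constant on each connected component. The non-negative quadratic form $\sum_{i,j}[pij](v_i-v_j)^2$ vanishes exactly on $E$, so there is $\lambda > 0$ such that
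\begin{equation} \label{eq:gap}
\sum_{i,j}[pij](v_i-v_j)^2 \geq \lambda|v|^2 \quad \text{for all $v \in E^{\perp}$} \, .
\end{equation}

\begin{lemma} \label{lem:E}
The metric $g_u$ is invariant under the right action of $\exp(\fm_p)$ if and only if $u \in E$. In this case, $\nabla R(u) \in E$.
\end{lemma}

\begin{proof}
If $A = \sum_i a_i\,\mathrm{Id}_{\fm_i}$, then for $V \in \fm_p$, $X \in \fm_i$ and $Y \in \fm_j$ we have
$$
Q\big(A[V,X]-[V,AX],Y\big) = (a_j-a_i)\,Q([V,X],Y) \, .
$$
Hence $\sum_i a_i\,Q|_{\fm_i}$ is right $\exp(\fm_p)$-invariant if and only if $a_i = a_j$ whenever $[pij] > 0$. Taking $a_i = x_i$ proves the first claim. Isometries preserve the Ricci tensor, so taking $a_i = r_ix_i$ proves the second.
\end{proof}

The following inequality is the main step of the proof. We set $b \coloneqq \max_i b_i$ and $\underline{x} \coloneqq \min_{i>s}x_i$.

\begin{proposition} \label{prop:main}
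Let $u(t)$ be a solution of \eqref{eq:flow}, and write $u = \bar{u} + w$ with $\bar{u} \in E$ and $w \in E^{\perp}$. Then
\begin{equation} \label{eq:main}
\frac{\dd}{\dd t}|w|^2 \leq \bigg(\frac{2b}{\underline{x}} - \frac{\lambda}{x_p}\bigg)|w|^2 \, .
\end{equation}
\end{proposition}

\begin{proof}
Fix a time. For $\sigma \in [0,1]$, put $y \coloneqq \bar{u} + \sigma w$ and $f(\sigma) \coloneqq R(y)$. Lemma \ref{lem:E} gives $f'(0) = \langle\nabla R(\bar{u}),w\rangle = 0$. Therefore
\begin{equation} \label{eq:FTC}
\frac{\dd}{\dd t}|w|^2 = 2\langle u',w\rangle = 4f'(1) = 4\int_0^1f''(\sigma)\,\dd\sigma \, ,
\end{equation}
and, by \eqref{eq:scal},
\begin{equation} \label{eq:hessian}
4f''(\sigma) = 2\sum_i d_ib_i\,w_i^2\,e^{-y_i} - \sum_{i,j,k}[ijk]\,(w_i-w_j-w_k)^2\,e^{y_i-y_j-y_k} \, .
\end{equation}

On each component of the graph, $\bar{u}$ is the average of $u$ with weights $d_i$. Since $\ft$ is abelian, every index $q \leq s$ is a component by itself. Consequently $w_q = 0$ and $y_q = u_q$ for $q \leq s$, while for $i > s$ the number $y_i$ is a convex combination of $u_{s+1},\dots,u_{\ell}$, so that $e^{y_i} \geq \underline{x}$. The first term on the right-hand side of \eqref{eq:hessian} is thus at most $2b|w|^2/\underline{x}$.

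All summands of the last sum in \eqref{eq:hessian} are non-negative. Keeping only those with $k = p$, symmetrizing in $i,j$ and using \eqref{eq:gap}, we see that this sum is at least
$$
\frac1{x_p}\sum_{i,j}[pij]\,(w_i-w_j)^2\cosh(y_i-y_j) \geq \frac{\lambda}{x_p}|w|^2 \, .
$$
Inserting the two bounds into \eqref{eq:FTC} yields \eqref{eq:main}.
\end{proof}

\subsection{Vanishing of the distance for ancient solutions} \hfill \par

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $g(t) = g_{u(t)}$ for an ancient solution $u(t)$ of \eqref{eq:flow}. Order the modules as in Lemma \ref{lem:split}. If $s = \ell$, then $[\ft,\fm] = 0$ and there is nothing to prove. Otherwise, fix $p \leq s$ and let $w(t)$ be as in Proposition \ref{prop:main}. By \eqref{eq:split} and \eqref{eq:main}, there is $t_0 \leq -1$ such that
$$
\frac{\dd}{\dd t}|w|^2 \leq \frac1{|t|}\bigg(\frac{2b}{\delta} - \lambda\frac{|t|}{x_p}\bigg)|w|^2 \leq -\frac{2}{|t|}\,|w|^2 \quad \text{for $t \leq t_0$} \, .
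$$
In other words, the non-negative function $|w(t)|^2/t^2$ is non-increasing on $(-\infty,t_0]$. It tends to $0$ as $t \to -\infty$ by Lemma \ref{lem:growth}, because $|w| \leq |u|$. Hence $w = 0$ on $(-\infty,t_0]$, and then at all times by \eqref{eq:main} and Gr\"onwall's inequality. By Lemma \ref{lem:E}, every $g(t)$ is invariant under the right action of $\exp(\fm_p)$. These subgroups, for $p \leq s$, generate $\T$.
\end{proof}

\appendix

\section{Proof of Proposition \ref{prop:unique}} \label{sect:appendix}

We prove here that every diagonal ancient solution satisfies \eqref{eq:U}, including the fact that $\ft_{\xi}$ is an abelian subalgebra of $\fm_0$. The decomposition is now arbitrary. In contrast to the rest of the paper, we use the Type I estimate \cite[Corollary 2]{BLS19}: for every ancient homogeneous Ricci flow there is $K > 0$ such that $|\sec(g(t))| \leq K/|t|$ for $t \leq -1$. \smallskip

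Choose a $Q$-orthonormal basis $\{e_{\alpha}\}$ of $\fg$ such that each of $e_1,\dots,e_m$ lies in one of the modules $\fm_i$ and the remaining vectors lie in $\fh$, and set $c_{\alpha\beta\gamma} \coloneqq Q([e_{\alpha},e_{\beta}],e_{\gamma})$. Given a diagonal metric $g$, put $z_{\alpha} \coloneqq g(e_{\alpha},e_{\alpha})$ for $\alpha \leq m$ and $z_{\alpha} \coloneqq 0$ for $\alpha > m$. For $e_{\alpha} \in \fm_0$, the formula for the Ricci tensor \cite[Corollary 7.38]{Bes08} becomes
\begin{equation} \label{eq:ricci}
\Ric(g)(e_{\alpha},e_{\alpha}) = \frac14\sum_{\beta,\gamma \leq m}c_{\alpha\beta\gamma}^2\,\frac{z_{\alpha}^2-(z_{\beta}-z_{\gamma})^2}{z_{\beta}z_{\gamma}} \, .
\end{equation}
The next lemma is a version of \cite[Theorem 4.3]{Ped19} and \cite[Theorem 3.1]{KPS26} for a fixed decomposition, in which case there is a short proof.

\begin{lemma} \label{lem:abelian}
For every $K > 0$ there is $\varepsilon > 0$ with the following property. If $g$ is diagonal and $|\sec(g)| \leq K$, then the vectors $e_{\alpha}$ with $\alpha \leq m$ and $z_{\alpha} \leq \varepsilon$ lie in $\fm_0$ and commute with each other.
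\end{lemma}

\begin{proof}
There are finitely many indices, so it suffices to consider a sequence of such metrics along which $z_{\alpha}, z_{\alpha'} \to 0$, for fixed and possibly equal $\alpha,\alpha' \leq m$, and to show that $[e_{\alpha},\fh] = 0$ and $[e_{\alpha},e_{\alpha'}] = 0$.

The curve $\sigma \mapsto \exp(\sigma e_{\alpha})\Hh$ is a geodesic, because $g([e_{\alpha},X]_{\fm},e_{\alpha}) = z_{\alpha}Q([e_{\alpha},X],e_{\alpha}) = 0$ for all $X \in \fm$. The Killing field generated by $e_{\beta}$ restricts to a Jacobi field $J$ along it, with
$$
|J(\sigma)|_g^2 = \sum_{\gamma}z_{\gamma}\,Q\big(\Ad(\exp(-\sigma e_{\alpha}))e_{\beta},e_{\gamma}\big)^2 \, .
$$
The Jacobi equation gives $\frac12(|J|_g^2)'' \geq -Kz_{\alpha}|J|_g^2$, which at $\sigma = 0$ reads
\begin{equation} \label{eq:jacobi}
\sum_{\gamma}c_{\alpha\beta\gamma}^2(z_{\beta}-z_{\gamma}) \leq Kz_{\alpha}z_{\beta} \, .
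\end{equation}
Let $I$ be a component of the graph on $\{1,\dots,\dim\fg\}$ in which $\beta$ and $\gamma$ are joined when $c_{\alpha\beta\gamma} \neq 0$. Multiplying \eqref{eq:jacobi} by $z_{\beta}$ and summing over $\beta \in I$, we get
$$
\frac12\sum_{\beta,\gamma \in I}c_{\alpha\beta\gamma}^2(z_{\beta}-z_{\gamma})^2 \leq Kz_{\alpha}\sum_{\beta \in I}z_{\beta}^2 \, , \quad \text{and so} \quad \max_Iz - \min_Iz \leq C\sqrt{z_{\alpha}}\,\max_Iz \, ,
$$
with $C$ independent of the metric. As $z_{\alpha} \to 0$, no component contains both an index $\leq m$ and an index $> m$. Since $[e_{\alpha},\fh] \subset \fm$, this means that $[e_{\alpha},\fh] = 0$. It also follows that $z_{\beta}/z_{\gamma} \to 1$ whenever $c_{\alpha\beta\gamma} \neq 0$, so the negative terms in \eqref{eq:ricci} tend to $0$. The same conclusions hold for $\alpha'$.

Suppose that $c_{\alpha\alpha'\gamma} \neq 0$ for some $\gamma$. Then $z_{\alpha'}/z_{\gamma} \to 1$ and $z_{\alpha}/z_{\gamma} \to 1$, and \eqref{eq:ricci} gives $\liminf\Ric(g)(e_{\alpha},e_{\alpha}) \geq \frac14c_{\alpha\alpha'\gamma}^2 > 0$. This contradicts $\Ric(g)(e_{\alpha},e_{\alpha}) \leq mKz_{\alpha} \to 0$.
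\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:unique}]
For $\tau \geq 1$ and $\alpha \leq m$, let $z_{\alpha}(\tau)$ be the eigenvalues of $\bar{g}(\tau) \coloneqq \frac1{\tau}g(-\tau)$. They satisfy
$$
\tau z_{\alpha}' = -z_{\alpha} + 2\Ric(\bar{g})(e_{\alpha},e_{\alpha}) \, .
$$
By the Type I estimate, Lemma \ref{lem:abelian} applies to all the metrics $\bar{g}(\tau)$ with the same $\varepsilon$. At a time when $z_{\alpha} \leq \varepsilon$, it shows that $e_{\alpha} \in \fm_0$ and that $z_{\beta},z_{\gamma} > \varepsilon$ whenever $c_{\alpha\beta\gamma} \neq 0$. Then \eqref{eq:ricci} gives $\Ric(\bar{g})(e_{\alpha},e_{\alpha}) \leq C'z_{\alpha}^2$, with $C'$ independent of $\tau$. Hence there is $\varepsilon_1 \in (0,\varepsilon]$ such that
$$
\tau z_{\alpha}' \leq -\tfrac12z_{\alpha} \quad \text{whenever $z_{\alpha} \leq \varepsilon_1$} \, .
$$
So, for each $\alpha \leq m$, either $z_{\alpha}(\tau) > \varepsilon_1$ for all $\tau \geq 1$, or $z_{\alpha}(\tau) \to 0$ as $\tau \to +\infty$. The span of the vectors $e_{\alpha}$ of the second kind equals $\ft_{\xi}$ for every $\xi$, and it is an abelian subalgebra of $\fm_0$ by Lemma \ref{lem:abelian}. This proves \eqref{eq:U}.
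\end{proof}

\end{document}
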